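\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\as}{asdim}
\newcommand{\Z}{\mathbf Z}
\newcommand{\G}{\Gamma}

\newtheorem*{thm}{Theorem}
\newtheorem{theorem}{Theorem}
\newtheorem*{thmprime}{Theorem $1'$}
\newtheorem{assertion}{Assertion}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\title[Asymptotic dimension of groups acting on trees]
{A direct bound for the asymptotic dimension of groups acting on trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Bell and Dranishnikov.

\smallskip
\noindent\textbf{Theorem.} \emph{If the vertex groups of a finite graph of
groups are finitely generated and have asymptotic dimension at most $n$, then
its fundamental group has asymptotic dimension at most $n+1$.}

\smallskip
\noindent The required cover is defined by an explicit rule and checked by a
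single induction.
\end{abstract}

\maketitle

\section{Introduction}

Following Gromov \cite{Gr}, one writes $\as X\le n$ for a metric space $X$ if,
for every $r$, the space is covered by $n+1$ families of uniformly bounded
sets, where distinct sets of the same family are at distance at least $r$. A
finitely generated group is regarded as a metric space with a word metric. Its
asymptotic dimension does not depend on the finite generating set.

Bell and Dranishnikov showed in \cite{BD1} that finite asymptotic dimension
passes to amalgamated products and HNN extensions. In \cite{BD2} they obtained
the sharp bound stated in the abstract. Their proof has two parts. First, the
$R$-stabilizers $\{g\mid d(o,go)\le R\}$ of a vertex $o$ of the Bass--Serre
tree are shown to have asymptotic dimension at most $n$, by induction on $R$
with normal forms and the finite and infinite union theorems. Then maps to
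nerves are glued along mapping cylinders. The first part has a geometric
version for trees of spaces; see \cite{GTY}. The second part became a special
case of the Hurewicz-type theorem of \cite{BD3}. The shortest route known to
us combines the $R$-stabilizer estimate with the proof of that theorem by
Brodskiy, Dydak, Levin and Mitra \cite{BDLM}. That proof uses Ostrand-type
covers of the base and of the fibers, components with two parameters, and two
interlocking sequences of scales. Another route, due to Dranishnikov \cite{Dr}
and Tselekidis \cite{Ts}, gives a finer bound involving the edge groups. It
needs the same estimate together with a partition theorem.

In this paper we work directly from the definition. We use no estimate for
$R$-stabilizers, no union, Hurewicz or partition theorem, and no nerves or
normal forms. The only outside result needed is the existence of the
Bass--Serre tree. Each group element is colored by means of one vertex
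stabilizer at one scale, both chosen by an explicit rule (\S2). A formula with
one more color then finishes the proof (\S3). The action on the tree need not
be cocompact, and the stabilizers need not be finitely generated. At the end
of \S4 we show that the same coloring also gives the bound of \cite{Dr,Ts};
this is not used for the main theorem.

Several ingredients have precedents. The induction along a chain in Lemma~1 is
the mechanism of the finite union theorem of \cite{BD1}, in the language of
chains used in \cite[\S3]{BDLM}. The fact that different branches of the tree
can come close in the group only near their common ancestor also underlies
\cite[Lemma 3]{BD2}. The formula in \S3 is a form of the classical brick
pattern, and omitting colors cyclically from successive layers is a familiar
device in clustered graph coloring \cite{DEMWW,LW}. What is new, as far as we
know, is the rule of Lemma~1 and the resulting proof.

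\section{Asymptotic dimension}

An \emph{$r$-chain} in a metric space is a finite sequence of points in which
consecutive terms are at distance at most $r$. An \emph{$(r,D)$-coloring} is a
coloring of the points for which every monochromatic $r$-chain has diameter at
most $D$. We record two standard facts.

\begin{assertion}
A space $X$ has $\as X\le n$ if and only if for every positive integer $r$ it
has an $(r,D)$-coloring with $n+1$ colors for some $D$.
\end{assertion}

\begin{proof}
Take $n+1$ families as in the definition, for the number $r+1$, and color each
point by the first family that covers it. A monochromatic $r$-chain stays in
one set. Conversely, call two points equivalent if a monochromatic $r$-chain
joins them. The classes of each color form one of the required families.
\end{proof}

Subsets of a finitely generated group $\G$ carry the restriction of the
left-invariant word metric $d(x,y)=\|x^{-1}y\|$.

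\begin{assertion}
Let $H$ be a subgroup of $\G$.

{\rm(a)} A finite union $P$ of right cosets $Hg$ has $\as P\le\as H$.

{\rm(b)} If $H$ is finitely generated, then $\as H$ is the same for $d$ and
for a word metric of $H$.
\end{assertion}

\begin{proof}
(a) Since $d(hg,h)=\|g\|$, some map $P\to H$ moves every point by at most a
constant $R$. It pulls an $(r+2R,D)$-coloring back to an $(r,D+2R)$-coloring.

(b) Both metrics on $H$ are left-invariant and have finite balls. Hence a
bound on a distance in either metric gives a bound in the other.
\end{proof}

\section{Colorings over a tree}

In this section a finitely generated group $\G$ acts on a simplicial tree $T$,
and $\as\G_v\le n$ for the stabilizer of every vertex $v$. We write $d_T$ for
the metric of $T$ and $[u,v]$ for the segment from $u$ to $v$. Fix a vertex
$o$ and put $|v|=d_T(o,v)$. The \emph{height} of $x\in\G$ is $h(x)=|xo|$. The
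\emph{image} of a chain in $\G$ is its image under $x\mapsto xo$.

For a vertex $v$ and $s\ge0$ let
$$
P_s(v)=\{x\in\G\mid v\in[xo,yo]\text{ for some $y\in\G$ with }d(x,y)\le s\}.
$$
These sets increase with $s$, and $x\in P_s(xo)$ for all $x$.

\begin{proposition}
For every $s$ there is $D(s)\ge0$ such that each $P_s(v)$ has an
$(s,D(s))$-coloring with $n+1$ colors.
\end{proposition}

\begin{proof}
Let $K$ be the finite set of vertices lying on the segments $[o,go]$ with
$\|g\|\le s$. Then $P_s(v)=\{x\mid x^{-1}v\in K\}$. This is a finite union of
right cosets of $\G_v$, so $\as P_s(v)\le n$. If $x\in P_s(v)$, then
$P_s(v)=xP_s(u)$ with $u=x^{-1}v\in K$. Thus, for fixed $s$, there are only
finitely many sets $P_s(v)$ up to isometry, and one bound serves for all.
\end{proof}

Next we combine these colorings without adding a color. The result controls
the chains that do not travel far in the tree.

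\begin{lemma}
For all positive integers $r$ and $L$ there are a coloring
$c\colon\G\to\Z/(n+1)$ and a number $B$ with the following property. Every
$c$-monochromatic $r$-chain whose image has diameter less than $L$ has
diameter at most $B$.
\end{lemma}

\begin{proof}
Put $s_0=r$ and $s_{m+1}=D(s_m)+2s_m$. For every $m$ and $v$ fix an
$(s_m,D(s_m))$-coloring $c_{m,v}\colon P_{s_m}(v)\to\Z/(n+1)$.

Let $x\in\G$, and let $k\in\{0,\dots,L-1\}$ be the residue of $h(x)$ modulo
$L$. Denote by $a_0(x)=xo,\ a_1(x),\ \dots,\ a_{h(x)}(x)=o$ the successive
vertices of $[xo,o]$. Take the \emph{largest} $i<L$ for which $a_i(x)$ is
defined and
$$
x\in P_{s_{kL+i}}(a_i(x)).
$$
The value $i=0$ always qualifies. Define
$$
m(x)=kL+i,\qquad v(x)=a_i(x),\qquad c(x)=c_{m(x),v(x)}(x).
$$
We call $m(x)$ the \emph{rank} of $x$. It is less than $L^2$. The point of
this rule is the implication
\begin{equation}\tag{1}
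m(x)=m(y)=m,\quad d(x,y)\le s_m,\quad d_T(xo,yo)<L
\quad\Longrightarrow\quad v(x)=v(y).
\end{equation}
To see it, note that $x$ and $y$ have the same $k$ and the same $i$. Their
heights are congruent modulo $L$ and differ by less than $L$, so they are
equal. If $a_i(x)\ne a_i(y)$, these are distinct vertices at the same distance
from $o$, and so $[xo,yo]$ passes through $a_{i+1}(x)$. Then $i+1<L$ and
$x\in P_{s_m}(a_{i+1}(x))\subset P_{s_{m+1}}(a_{i+1}(x))$. This contradicts
the maximality of $i$.

Now fix a $c$-monochromatic $r$-chain whose image has diameter less than $L$.
We prove by induction on $m$ that
\begin{equation}\tag{2}
\text{two terms $x,x'$ with only ranks $<m$ strictly between them have }
d(x,x')\le s_m.
\end{equation}
For $m=0$ the two terms are consecutive. Assume (2) for $m$, and suppose that
all terms strictly between $x$ and $x'$ have rank at most $m$. Let
$y_1,\dots,y_l$ be those of rank exactly $m$, in order. By the inductive
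hypothesis $x,y_1,\dots,y_l,x'$ is an $s_m$-chain. If $l=0$ we are done.
Otherwise (1) shows that all $y_j$ have the same vertex $v=v(y_j)$. They
therefore form a $c_{m,v}$-monochromatic $s_m$-chain in $P_{s_m}(v)$, and
$$
d(x,x')\le s_m+D(s_m)+s_m=s_{m+1}.
$$
This proves (2). All ranks are less than $L^2$, so we may take $B=s_{L^2}$.
\end{proof}

\section{Groups acting on trees}

One more color is enough to stop monochromatic chains from traveling far in
the tree.

\begin{theorem}
Let a finitely generated group $\G$ act on a simplicial tree $T$, with
$\as\G_v\le n$ for every vertex $v$. Then $\as\G\le n+1$.
\end{theorem}

\begin{proof}
Given $r$, choose an integer $\lambda\ge1$ with $|go|\le\lambda$ whenever
$\|g\|\le r$. Then $d(x,y)\le r$ implies $d_T(xo,yo)\le\lambda$, so
$t(x)=\lfloor h(x)/\lambda\rfloor$ changes by at most $1$ at each step of an
$r$-chain. Take $c$ and $B$ from Lemma~1 for $r$ and $L=2(n+2)\lambda$. Let
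$J(x)$ be the unique integer with
$$
t(x)\le J(x)\le t(x)+n,\qquad J(x)\equiv c(x)\pmod{n+1},
$$
and give $x$ the color $J(x)\bmod(n+2)$.

Consider an $r$-chain that is monochromatic for this coloring. At each step
$J$ changes by at most $n+1$ and by a multiple of $n+2$. Hence $J$ takes a
single value $j$ on the chain. Therefore $c$ is constant on the chain, and all
its heights lie in $[(j-n)\lambda,\,(j+1)\lambda)$.

Let $x,y$ be terms of the chain, and let $w$ be the vertex of $[xo,yo]$
nearest to $o$. The segments joining the images of consecutive terms have
length at most $\lambda$, and their union contains $[xo,yo]$. So
$|w|\ge(j-n-1)\lambda$, and
$$
d_T(xo,yo)=h(x)+h(y)-2|w|<2(n+2)\lambda=L.
$$
By Lemma~1 the chain has diameter at most $B$. Thus $\G$ has an
$(r,B)$-coloring with $n+2$ colors.
\end{proof}

\section{Graph of groups}

We use the following facts from \cite[Ch.~I, \S5]{S}. The fundamental group
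$\pi$ of a graph of groups is generated by the vertex groups, which embed in
it, and by one element for each edge. It acts without inversions on a tree,
and the vertex and edge stabilizers are the conjugates of the vertex and edge
groups. We can now deduce the main theorem of \cite{BD2}.

\begin{thmprime}
Suppose that every vertex group $G_v$ of a finite graph of groups is finitely
generated and has $\as G_v\le n$. Then the fundamental group $\pi$ has
$\as\pi\le n+1$.
\end{thmprime}

\begin{proof}
The group $\pi$ is finitely generated. Each vertex stabilizer of its tree is
isomorphic to some $G_v$, so by Assertion~2(b) it has asymptotic dimension at
most $n$ as a subset of $\pi$. Apply Theorem~1.
\end{proof}

The bound is attained by $\Z^{n+1}$, an HNN extension of $\Z^n$. It can be
lowered when the edge groups have smaller dimension. For amalgamated products
this was conjectured at the end of \cite{BD2} and proved in \cite{Dr}; for
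finite graphs of groups it is proved in \cite{Ts}. We close by deriving this
refinement from Lemma~1. The idea of cutting the group at a fixed distance
from edge cosets is taken from \cite{Dr}.

\begin{theorem}
In the situation of Theorem~1, suppose also that $n\ge1$ and that
$\as\G_e\le n-1$ for the stabilizer of every edge $e$. Then $\as\G\le n$.
\end{theorem}

\begin{proof}
Given $r$, put $\rho=(n+2)r$, and choose an integer $\mu\ge1$ with
$|go|\le\mu$ whenever $\|g\|\le\rho$. Define $P_\rho(e)$ for edges $e$ just as
for vertices. The proof of Proposition~1, applied to edges, gives a number $D$
such that every $P_\rho(e)$ has a $(\rho,D)$-coloring $c_e$ with values in
$\Z/n$.

For each vertex $v$ such that $|v|$ is a positive multiple of $2\mu$, let
$e_v$ be the last edge of $[o,v]$ and put
$$
A_v=\{x\mid v\in[o,xo]\},\qquad
t_v(x)=\lceil d(x,\G\setminus A_v)/r\rceil,\qquad
C_v=\{x\mid 2\le t_v(x)\le n+2\}.
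$$
The function $t_v$ changes by at most $1$ at each step of an $r$-chain. If
$x\in A_v$ and $t_v(x)\le n+2$, then $d(x,y)\le\rho$ for some $y\notin A_v$,
and $[xo,yo]$ contains $e_v$. For such $x$ we therefore have
\begin{equation}\tag{3}
x\in P_\rho(e_v),\qquad |v|\le h(x)<|v|+\mu.
\end{equation}
Distinct sets $C_v$ and $C_{v'}$ are more than $r$ apart. If $|v|=|v'|$, this
holds because $C_{v'}$ misses $A_v$ and $t_v\ge2$ on $C_v$. Otherwise their
heights differ by more than $\mu$, by (3). Let $C$ be the union of all $C_v$.

For $x\in C_v$ let $J(x)$ be the integer in $[t_v(x),\,t_v(x)+n-1]$ congruent
to $c_{e_v}(x)$ modulo $n$, and give $x$ the color $J(x)\bmod(n+1)$. A
monochromatic $r$-chain in $C$ stays in one $C_v$. As in Theorem~1, $J$ and
hence $c_{e_v}$ are constant on it, so its diameter is at most $D$. Color
$\G\setminus C$ by the coloring $c$ that Lemma~1 gives for the numbers $D+2r$
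and $6\mu$, and let $B$ be the corresponding bound.

The color of $x\in C_v$ is never $t_v(x)-1\bmod(n+1)$. So each color is absent
from one of the $n+1$ levels $t_v=2,\dots,n+2$. Consequently no monochromatic
$r$-chain contains both a point with $t_v=0$ and a point with $t_v>n+2$.

It follows that the image of a monochromatic $r$-chain has diameter less than
$6\mu$. Indeed, suppose that two of its terms satisfy $d_T(xo,yo)\ge6\mu$, and
let $w$ be the vertex of $[xo,yo]$ nearest to $o$. We may assume that
$h(x)\ge|w|+3\mu$. Choose $v\in[w,xo]$ with $|w|<|v|\le|w|+2\mu$ and $|v|$
divisible by $2\mu$. Then $t_v(y)=0$, while $t_v(x)>n+2$ by (3). This is a
contradiction.

Finally, take a monochromatic $r$-chain not contained in $C$, and delete its
terms in $C$. What remains is a $c$-monochromatic $(D+2r)$-chain whose image
has diameter less than $6\mu$, so its diameter is at most $B$. Each deleted
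term is within $D+r$ of a remaining one. Hence we have an
$(r,B+2D+2r)$-coloring of $\G$ with $n+1$ colors.
\end{proof}

\end{document}
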